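\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bX}{\overline{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Standard Models of Intersections of Two Quadrics]{On the Standard Models of Intersections of Two Quadrics over Dedekind Schemes}
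\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti and Kitagawa constructed standard models of del Pezzo fibrations of degree $4$ over curves over an algebraically closed field of characteristic $\neq2$. We settle the existence problem for smooth intersections of two quadrics of every dimension $m\geq2$, over every Dedekind scheme whose residue fields of characteristic $2$ are perfect. For $m\geq4$ a standard model always exists. For $m=2,3$ we determine exactly when it exists, and in the remaining cases we construct a terminal model of index at most $2$ with irreducible fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano variety over a number field, or over the function field of a curve, has many integral models. One would like to choose, without extending the field, a model whose total space and fibres are both well behaved. For del Pezzo surfaces this is the role of the \emph{standard models} of Corti \cite{Cor}. We study them for del Pezzo surfaces of degree $4$ and for their analogues in higher dimension.

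\subsection{Standard models of intersections of two quadrics}

Let $S$ be a connected Dedekind scheme with function field $K$. Let $X_K\subset\bP^{m+2}_K$ be a smooth complete intersection of two quadrics, or \emph{$(2,2)$-complete intersection}, of dimension $m\geq2$. A \emph{model} of $X_K$ is a flat projective $S$-scheme with generic fibre $X_K$.

\begin{defi}\label{DefStandard}
A model $\pi:X\to S$ is \emph{standard} if
\begin{enumerate}
\item $X$ is normal with terminal singularities,
\item the fibres of $\pi$ are integral, and
\item over each local ring of $S$, the scheme $X$ is a $(2,2)$-complete intersection in $\bP^{m+2}$.
\end{enumerate}
\end{defi}

By (3), $-K_X=\cO_X(m-1)$ is a $\pi$-ample line bundle. For $m=2$ this is Corti's definition. In \cite{AFK} and \cite{Kit}, condition (3) is replaced by the requirement that $-K_X$ be a $\pi$-ample line bundle. For the surfaces considered here the two versions agree (Proposition \ref{TwoDefs}).

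\begin{thm}[\cite{Cor} for $k=\mathbb{C}$, \cite{Kit} in general]\label{Known}
Let $S$ be a smooth curve over an algebraically closed field $k$ with $\chara k\neq2$. If $m=2$, then $X_K$ has a standard model.
\end{thm}

For $m\geq3$ and the same bases, Kitagawa obtained models with integral fibres that are regular in codimension $2$, but did not show that they are terminal. Over residue fields that are not algebraically closed, Corti found \emph{exceptional} cubic surfaces with no standard model \cite[2.9, 2.10]{Cor}. He asked for a theory over general discrete valuation rings in the other degrees, including residue characteristics $2$ and $3$ \cite[1.23]{Cor}.

\begin{question}
For which $S$ and which $m$ does $X_K$ have a standard model?
\end{question}

We answer this under the following assumption, which is in force throughout the paper.
\begin{equation}\tag{$*$}
\text{Every closed point of $S$ of characteristic $2$ has perfect residue field.}
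\end{equation}
It holds for rings of integers of number fields, for curves over perfect fields, and for all Dedekind schemes over $\bZ[1/2]$. By a residue field of $S$ we always mean that of a closed point.

\begin{thm}\label{MainThm}
Let $S$ be a Dedekind scheme satisfying $(*)$.
\begin{enumerate}
\item If $m\geq4$, then every $X_K$ has a standard model over $S$.
\item Every $X_K$ of dimension $3$ has a standard model if and only if no residue field of $S$ has an extension of degree $4$.
\item Every $X_K$ of dimension $2$ has a standard model if and only if no residue field of $S$ has an extension of degree $2$ or $4$.
\item In any dimension $m\geq 2$, if $X_K$ has a point over the completion of $K$ at each closed point of $S$, then it has a standard model.
\end{enumerate}
\end{thm}

For example, the del Pezzo surface
\begin{equation}\label{ExampleQ}
x_1^2+x_2^2+9x_3^2+3x_5^2=9x_1^2+x_3^2+x_4^2+3x_5^2=0
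\end{equation}
has no standard model over $\bZ_{(3)}$. There is always the following substitute.

\begin{thm}\label{IndexTwo}
Every $X_K$ has a model $\pi:X\to S$ with terminal singularities such that $-2K_X$ is a $\pi$-ample line bundle and each fibre is irreducible of multiplicity at most $2$.
\end{thm}

\begin{rmk}\label{Local}
The variety $X_K$ has a smooth standard model over a dense open subset of $S$. Models over the local rings at the remaining points can be glued to it. Hence both theorems reduce to the case where $S$ is the spectrum of a discrete valuation ring (DVR).
\end{rmk}

\subsection{Semistability over a DVR}

Following Koll\'ar \cite{Kol1}, one calls a pair of equations for $X_K$ over a DVR \emph{semistable} if the valuation of its discriminant is as small as possible. Two kinds of central fibre $X_0$ over the residue field $k$ need special attention.

\begin{defi}
A $(2,2)$-complete intersection over a DVR is of
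\begin{itemize}
\item \emph{type I} if $X_0\otimes\bar k$ is a cone $x_1x_2=x_3x_4=0$ over a skew quadrilateral, and $X_0$ has two irreducible components, each formed by a pair of opposite sides;
\item \emph{type II} if $X_0$ is a cone over a closed point of degree $4$ in $\bP^2_k$.
\end{itemize}
\end{defi}

Theorem \ref{MainThm} is deduced from the next result, which decides the existence of a standard model for each individual $X_K$.

\begin{thm}\label{MainThm2}
Let $X$ be a semistable model of $X_K$ over a DVR satisfying $(*)$.
\begin{enumerate}
\item If $X$ is of neither type, then $X$ is standard.
\item If $X$ is of type I, then $m\leq5$ and $X$ is terminal. In this case $X_K$ has a standard model if and only if $m\geq3$.
\item If $X$ is of type II, then $m\leq3$ and $X$ is canonical but not terminal. In this case $X_K$ has no standard model.
\end{enumerate}
\end{thm}

We examine points of codimension $2$ and $3$ by direct calculation. Points of higher codimension need not be hypersurface singularities, and we do not classify them. Instead we show, by counting jets on the affine cone, that a general curve section controls all of their discrepancies.

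Two cases are not settled here. We do not treat imperfect residue fields of characteristic $2$. For threefolds of type II, we do not know whether a standard model exists once Definition \ref{DefStandard}(3) is weakened to ampleness of the line bundle $-K_X$.

\subsection{Related works}

Koll\'ar \cite{Kol1} applied semistability to cubic surfaces, and Abban, Fedorchuk and Krylov \cite{AFK} applied it to del Pezzo surfaces of degrees $1$ and $2$. Semistable $(2,2)$-complete intersections were introduced by Tian \cite{Ti} and used by Creutz and Viray \cite{CV}, in both cases to find rational points. These papers and \cite{Kit} contain forms of the material in Sections 3 and 4.1. The calculation in Proposition \ref{Codim3} has its origin in the one for threefolds in \cite{Kit}.

Bounding discrepancies by jets is the method of Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY,EM}; see \cite{IR} for positive characteristic. We prove the inequalities we need over a DVR, using Witt coordinates in the manner of Greenberg \cite{Gr}. The passage to the affine cone is in the spirit of \cite{dFEM}. Theorem \ref{IndexTwo} is analogous to Corti's modification of an exceptional cubic \cite[after 2.10]{Cor}. Multiple fibres of complex del Pezzo fibrations are studied in \cite{MP}.

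\section{Preliminaries}

From now on $R$ is a DVR with uniformizer $t$, fraction field $K$ and residue field $k$ satisfying $(*)$, and $n=m+3\geq5$. A bar over a polynomial denotes reduction modulo $t$. For an $R$-scheme $X$ we write $X_0$ for the central fibre and $\bX=X_0\otimes\bar k$.

We use $(*)$ in two ways. First, an integral projective $k$-scheme of degree $1$, $2$ or $4$ is geometrically reduced, because its geometric multiplicity is a power of the characteristic exponent dividing the degree. Second, the singular locus over $\bar k$ of a quadric over $k$ is a linear space defined over $k$.

\subsection{Discrepancies}

We refer to \cite{Kol2} for discrepancies $a(E,X)$ and for terminal and canonical singularities. Terminal singularities are regular in codimension $2$.

We denote by $R'\supset R$ a complete DVR with uniformizer $t$ and residue field $\bar k$; see \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}. We put $X'=X\otimes_RR'$. When $k$ is imperfect, the choice of $R'$ will matter.

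\begin{lem}\label{Descent}
Let $X$ be a flat local complete intersection over $R$ with smooth, geometrically integral generic fibre. If $X'$ is normal and terminal (resp.\ canonical), then so is $X$.
\end{lem}

\begin{proof}
Normality descends by flatness. Let $E$ be an exceptional divisor over $X$ with centre in $X_0$, local ring $B$ and uniformizer $y$. A local generator of $\omega_{X/R}$ equals $y^{a}\Omega$, where $a=a(E,X)$ and $\Omega$ generates $\omega_{B/R}$. Localize $B\otimes R'$ at a minimal prime of $y$ and normalize. This gives an exceptional divisor $E'$ over $X'$. The dualizing module of the normalization is the conductor times $\Omega$, so $\ord_{E'}\Omega\leq0$. Hence $a(E',X')\leq a\cdot\ord_{E'}y$.
\end{proof}

Let $D=D_0\oplus D_1$ be a $\bZ/2$-graded regular local ring of dimension $N\geq3$ with a regular system of odd parameters $u_i$. We call $D_0$ a singularity of \emph{type $\frac12(1^N)$}. In any characteristic, twice its canonical class is Cartier. The blow-up of its closed point has the regular charts $D_0[u_1/u_i,\ldots,u_N/u_i]$, and the exceptional divisor is $\bP^{N-1}$ with normal bundle $\cO(-2)$. The discrepancy is $(N-2)/2>0$, so the singularity is terminal.

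\subsection{Anticanonical models of surfaces}

\begin{prop}\label{TwoDefs}
Let $m=2$, and let $X$ be a normal model over $R$ such that $X_0$ is integral and $-K_X$ is an ample line bundle. Then $X$ is a $(2,2)$-complete intersection in $\bP^4_R$.
\end{prop}

\begin{proof}
By $(*)$, $\bX$ is reduced, so $X'$ is normal. Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA}, applied to the complete local rings of $X'$, shows that $\bX$ stays connected after finitely many points are removed. Hence its $S_2$-ification $T$ is connected. The dualizing sheaf of $T$ is the pull-back of $\cO(K_X)$, since both sheaves are $S_2$ and they agree outside a finite set. So $h^2(\cO_T)=0$ and $\chi(\cO_T)\leq1=\chi(\cO_{\bX})$. This forces $T=\bX$.

Over an algebraically closed field, a reduced connected Gorenstein surface with $\chi(\cO)=1$ and ample anticanonical sheaf of degree $4$ is anticanonically embedded as a $(2,2)$-complete intersection. This is \cite[Theorem 4.4]{HW} in the normal case and \cite[1.5 and Corollary 4.10]{Re} otherwise. By cohomology and base change, the embedding and its equations lift to $R$.
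\end{proof}

\section{Stability of pencils over a DVR}

Consider all pairs $(f,g)$ of quadratic forms in $R[x_1,\ldots,x_n]$ that define $X_K$ over $K$. They lie in one orbit of $GL_2(K)\times GL_n(K)$. We call $Rf+Rg$ the \emph{pencil} of the model $X=\{f=g=0\}$. For a weight system $\rho=(w_1,\ldots,w_n)\in\bZ^n$, let $\val_\rho f$ be the least valuation of a coefficient of $f(t^\rho x)=f(t^{w_1}x_1,\ldots,t^{w_n}x_n)$.

In every characteristic, the pairs that fail to define a smooth complete intersection are the zeros of a homogeneous polynomial $\Delta$ with integer coefficients \cite{Be}. Let $\delta$ be its degree. It is semi-invariant, and by looking at scalar matrices we see that $(P,Q)\in GL_2\times GL_n$ multiplies it by $(\det P)^{\delta/2}(\det Q)^{2\delta/n}$.

We call $(f,g)$, or $X$, \emph{semistable} if the valuation of $\Delta(f,g)$ is minimal. This valuation is a non-negative integer, so semistable models exist. For such a model, in all coordinates and for every basis of the pencil,
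\begin{equation}\label{Stab}
\val_\rho f+\val_\rho g\leq\frac4n\sum_iw_i .
\end{equation}
If equality holds, then $(t^{-\val_\rho f}f(t^\rho x),\,t^{-\val_\rho g}g(t^\rho x))$ is also semistable.

Some of our standard models will not be semistable, so we isolate a weaker condition. Put $I_j=(t,x_1,\ldots,x_j)$.

\begin{defi}
The model $X$ is \emph{weakly semistable} if none of the following holds, for any coordinates over $R$ and any basis $f,g$ of the pencil.
\[
\begin{array}{ll@{\qquad}ll}
\text{(W1)}&f\in I_1, &\text{(W4)}&f\in I_3^2\text{ and }g\in I_3,\\
\text{(W2)}&f,g\in I_2, &\text{(W5)}&f,g\in(x_1)+I_3^2,\\
\text{(W3)}&f\in I_2^2, &\text{(W6)}&f,g\in I_4^2.
\end{array}
\]
\end{defi}

\begin{lem}
A semistable model is weakly semistable.
\end{lem}

\begin{proof}
In the six cases take $\rho$ with nonzero entries $(1)$, $(1,1)$, $(1,1)$, $(1,1,1)$, $(2,1,1)$ and $(1,1,1,1)$ respectively. Then $\val_\rho f+\val_\rho g\geq\sum w_i$, contrary to \eqref{Stab}.
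\end{proof}

\section{Properties of weakly semistable models}

In this section $X$ is weakly semistable. Since (W1) is excluded, $\bar f$ and $\bar g$ are coprime. So $X$ is a flat complete intersection over $R$.

\subsection{The central fibre}

A \emph{member} is a nonzero linear combination of $\bar f$ and $\bar g$.

\begin{prop}\label{Fibre}
The scheme $\bX$ is reduced, and it is one of the following:
\begin{enumerate}
\item[(a)] an integral scheme;
\item[(b)] a union of two conjugate integral quadrics $Q\subset\{u=0\}$ and $Q'\subset\{u'=0\}$ in distinct hyperplanes, in which case $uu'$ is the only reducible member;
\item[(c)] $\{x_1x_2=x_3x_4=0\}$ in suitable coordinates;
\item[(d)] a cone over four points of a plane.
\end{enumerate}
The fibre $X_0$ is integral unless $X$ is of type I, and case (d) is type II. In particular $X$ and $X'$ are normal.
\end{prop}

\begin{proof}
Since (W2) is excluded, every component $Z$ of $X_0$ has degree $2$ or $4$, and so is geometrically reduced. If $Z$ lay in a hyperplane, then $\bar f$ and $\bar g$ would be proportional on that hyperplane, giving (W1). Hence, if $\deg Z=2$, then $Z\otimes\bar k$ consists of two linear spaces that do not meet in a divisor. A complete intersection is connected in codimension $1$, so $X_0\neq2Z$ as cycles. Therefore $\bX$ is generically reduced, hence reduced, and all of its components have the same degree.

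Degrees $4$ and $2$ give (a) and (b). Suppose the components are linear. Two of them lie in one hyperplane, so over $\bar k$ we may take $\bar f=x_1x_2$. The form $\bar g$ factors modulo $x_1$ and modulo $x_2$. It is nonzero modulo $(x_1,x_2)$ because $\bX$ is reduced. The two factorizations therefore glue to $\bar g\equiv\ell\ell'\pmod{x_1x_2}$. We obtain (c) or (d) according as $x_1,x_2,\ell,\ell'$ span a space of dimension $4$ or $3$.

Finally, a component of $X_0$ of degree $2$ can only be a pair of opposite sides in case (c).
\end{proof}

The \emph{vertex} $V$ is the common singular locus of $\bar f$ and $\bar g$. It is a linear space over $k$, possibly empty. Its codimension in $\bP^{n-1}_k$ is at least $3$, with equality exactly for type II.

If $\bar f$ is singular along $\Lambda=\{x_1=\cdots=x_j=0\}$, then $f\equiv tr\pmod{I_j^2}$ for a unique quadratic form $r$ on $\Lambda$. We call $r$ the \emph{residual form} of $f$ along $\Lambda$. We write $r_1,r_2$ for the residual forms of $f,g$ along $V$.

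\begin{lem}\label{Vertex}
\begin{enumerate}
\item For types I and II, every $k$-point of $X_0$ lies on $V$.
\item For type II, $X$ is singular along $V$, and $r_1,r_2$ are coprime.
\end{enumerate}
\end{lem}

\begin{proof}
A $k$-point on one geometric component lies on all of its conjugates, which proves (1). For (2), the differentials of $f$ and $g$ along $V$ are both multiples of $dt$. If $r_1,r_2$ were linearly dependent we would have (W4). If they were independent with a common factor, that factor would be linear and defined over $k$, giving (W6).
\end{proof}

\subsection{Regularity in codimension two}

\begin{prop}\label{Codim2}
In cases (a), (b) and (c), one can choose $R'$ so that $X'$ is regular in codimension $2$.
\end{prop}

\begin{proof}
We only need to consider divisors of $\bX$ along which $\bX$ is singular. If the image $Z\subset X_0$ of such a divisor is geometrically reduced, then regularity of $X$ along $Z$ is equivalent to regularity of $X'$ along the divisor, for any $R'$. Here ``along'' refers to the generic point.

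\textbf{Step 1}: \emph{$X$ is regular along every linear divisor $Z=\{x_1=x_2=x_3=0\}$ of $X_0$.}

Put $z=(x_4,\ldots,x_n)$. Modulo $I_3^2$ write
\[
f\equiv\sum_{i=1}^3a_i(z)x_i+tf_1(z),\qquad g\equiv\sum_{i=1}^3b_i(z)x_i+tg_1(z).
\]
The rows $a,b$ of linear forms are not both zero, because we are not in case (d). Suppose $X$ is singular along $Z$. Then $(a,f_1)$ and $(b,g_1)$ are dependent over $k(z)$.

If $a,b$ are dependent over $k$, we may assume $a=0$. Then $f_1=0$, which is (W4). Otherwise the rank one matrix with rows $a,b$ is a column of linear forms times a constant row. So we may assume $a=(\ell_1,0,0)$ and $b=(\ell_2,0,0)$ with $\ell_1,\ell_2$ independent. Then $f_1=\ell\ell_1$ and $g_1=\ell\ell_2$ for some linear form $\ell$. Taking $x_1+t\ell$ as the first coordinate gives (W5).

\textbf{Step 2}: \emph{If $\bar f\in k[x_1,x_2]$, then $X$ is regular along each component of $X_0\cap\{x_1=x_2=0\}$.}

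Let $q\neq0$ be the restriction of $\bar g$ to $\{x_1=x_2=0\}$, and let $\psi$ be the residual form of $f$ there. If $q$ is reducible over $k$, apply Step 1. Otherwise $t,x_1,x_2,q$ are regular parameters of $\bP^{n-1}_R$ along the component. If $X$ is singular there, then $\psi=cq$, and $f-ctg\in I_2^2$ is (W3).

This settles case (b), since $uu'$ is defined over $k$ and integral quadrics over $\bar k$ are normal.

\textbf{Step 3}: \emph{Case (c).}

Over $R'$ write $f=x_1x_2-tF$ and $g=x_3x_4-tG$. The singular divisors of $\bX$ are $Z_1,\ldots,Z_4$, where $Z_i$ is defined by the vanishing of the $x_j$ with $j\leq4$, $j\neq i$. They are defined over the separable closure of $k$. So the set $\Sigma$ of those along which $X'$ is singular is Galois stable. For $i=3,4$ we have $Z_i\in\Sigma$ exactly when $\bar F|_{Z_i}=0$, and for $i=1,2$ exactly when $\bar G|_{Z_i}=0$.

If $\Sigma$ meets both $\{Z_1,Z_2\}$ and $\{Z_3,Z_4\}$, then $r_1=r_2=0$, which is (W6). Suppose that $\emptyset\neq\Sigma\subset\{Z_3,Z_4\}$. Then $x_1x_2$ is the only member singular along an element of $\Sigma$, so it is defined over $k$. This contradicts Step 2. By symmetry $\Sigma=\emptyset$.

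\textbf{Step 4}: \emph{Case (a).}

A general curve section of $\bX$ is integral of arithmetic genus $1$. So $\bX$ has at most one singular divisor, and this divisor is linear. Let $Z$ be its image in $X_0$.

Suppose $X_0$ is not regular along $Z$, and let $\nu$ be the normalization of $X_0$. On a general curve section the sheaf $(\nu_*\cO/\cO)\otimes\bar k$ has length at least $\deg Z$, and at most the genus $1$. So $Z$ is linear over $k$. By Step 1, $X$ is regular along $Z$, whether or not $X_0$ is.

If $Z$ is linear over $k$, any $R'$ will do. Otherwise $\chara k=p>0$, and the reduced divisor becomes linear after adjoining finitely many successive $p$-th roots to $k$. We lift these extensions to $R$ one at a time.

Let $(A,\fm)$ be the regular local ring of $X$ along $Z$. As long as $Z$ is not linear, the fibre is regular along $Z$, so $t\notin\fm^2$. Take $\alpha\in R$ with $\bar\alpha\notin k^p$. The local ring $A[T]/(T^p-\alpha)$ is regular unless $\alpha\equiv\beta^p\pmod{\fm^2}$ for some $\beta\in A$. The class of $\beta^p$ modulo $\fm^2$ depends only on $\beta$ modulo $\fm$. So this congruence cannot be solved for both $\alpha$ and $\alpha+t$. We adjoin a $p$-th root of one for which it cannot be solved. This keeps $t$ a uniformizer and $X$ regular along $Z$. Once $Z$ is linear, we take any $R'$ containing the resulting DVR.
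\end{proof}

\section{Singularities of weakly semistable models}

\subsection{Jets over a DVR}

In this subsection $R$ is complete and $k$ is algebraically closed of characteristic $p\geq0$. For a perfect $k$-algebra $B$ and $p>0$, let $W(B)$ be the ring of Witt vectors and $[b]$ the Teichm\"uller lift. For $p=0$ put $W(B)=B$ and $[b]=b$. By Cohen's theorem $R=W(k)[[t]]/(p-t\psi(t))$, where $\psi=0$ in equal characteristic.

An \emph{arc ring} is a ring $O=W(L)[[\tau]]/(p-\tau\varphi)$, where $L\supset k$ is algebraically closed and $\varphi\in W(L)[[\tau]]$, with $\varphi=0$ if $p=0$. It is a DVR with uniformizer $\tau$. Each element has a unique expansion $\sum[b_j]\tau^j$, and we call the $b_j$ its \emph{digits}.

Fix $M\geq1$. For an algebraically closed field $k\subset L_0\subset L$, let $O(L_0)$ be the image of $W(L_0)[[\tau]]$ in $O/\tau^M$. This is a local ring. If $p\in\tau O(L_0)$, it consists exactly of the elements whose digits lie in $L_0$.

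Let $Y$ be of finite type over $R$. An \emph{$M$-jet} of $Y$ is a $W(k)$-morphism $\gamma:\Spec O/\tau^M\to Y$ whose image point, the \emph{centre}, lies in $Y_0$. Let $A$ be the local ring at the centre. We define $\dim\gamma$ to be the transcendence degree over $k$ of the field generated by the digits of all elements of $\gamma^*A$. For closed $Z\subset Y_0$, let $j_M(Y,Z)$ be the maximum of $\dim\gamma$ over the $M$-jets with centre in $Z$.

\begin{lem}\label{JetBasics}
\begin{enumerate}
\item Let $y_i$ generate the maximal ideal of $A$, and let $z_j\in A$ lift a separating transcendence basis of its residue field. If $\gamma^*y_i\in\tau O(L_0)$ and $\gamma^*z_j\in O(L_0)$, then all digits of $\gamma^*A$ lie in $L_0$.
\item Let $Y$ be closed in $\bA^r_R$. The digits of $t,x_1,\ldots,x_r$ under the jets with centre in $Z$ form a closed subset $J_M(Y,Z)$ of an affine space over $k$. The closure of the point given by $\gamma$ has dimension $\dim\gamma$. A further equation $h\in R[x]$ vanishing on $Z$ imposes $M-1$ equations on $J_M(Y,Z)$.
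\item If $Z$ is the origin, or if $Y$ and $Z$ are cones, then every irreducible component of $J_M(Y,Z)$ contains the zero jet.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $A/\fm_A^M$ is generated by the $y_i$ and the image of a local \'etale extension of $W(k)[z]_{(p)}$. By \'etaleness this extension maps into $O(L_0)$. So $\gamma^*A\subset O(L_0)$, and $p\in\fm_A$ maps into $\tau O(L_0)$.

(2) Let $B$ be the perfection of the polynomial ring in variables $\theta_j$ $(0<j<M)$ and $x_{ij}$ $(0\leq j<M)$. Put $\theta=\sum[\theta_j]\tau^j$. Map $R[x]$ to
\[
W(B)[[\tau]]/(p-\theta\psi(\theta),\,\tau^M)
\]
by $t\mapsto\theta$ and $x_i\mapsto\sum[x_{ij}]\tau^j$. The image of any $h\in R[x]$ can be written as $\sum_{j<M}[h_j]\tau^j$ with $h_j\in B$ and $h_0=\bar h(x_{10},\ldots,x_{r0})$. The $M$-jets of $\bA^r_R$ are exactly the specializations of this map along homomorphisms $B\to L$, and the digits of $h$ are the values of the $h_j$. All assertions follow.

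(3) Substituting $[c]\tau$ for $\tau$ multiplies the digits of index $j$ by $c^j$. For cones we may in addition multiply all $x_i$ by $[c]$. In both cases $k^\times$ acts on $J_M(Y,Z)$ with positive weights.
\end{proof}

By (3) and Krull's theorem, $s$ equations satisfied by the zero jet lower the dimension of such a set by at most $s$. In particular, for a closed point $x$ and $h\in\fm_x$,
\begin{equation}\label{Cut}
j_M(Y,x)\leq j_M(Y\cap\{h=0\},x)+M-1 .
\end{equation}

\begin{lem}\label{JetDiscrepancy}
Let $X$ be a normal integral local complete intersection, flat over $R$, of dimension $N$. Let $E$ be a divisor over $X$ whose centre has generic point $\xi\in X_0$. For $M\gg0$ there is an $M$-jet $\gamma$ of $X$ with centre $\xi$ and
\[
\dim\gamma\geq NM-1-a(E,X).
\]
\end{lem}

\begin{proof}
Write $\cO_{X,\xi}=A_0/(h_1,\ldots,h_c)$, where $A_0$ is a local ring of an affine space over $R$ and $c$ is the codimension. Given $(A_i,\fm_i)\to\cO_E$, blow up $\fm_i$, and let $A_{i+1}$ be the local ring of the blow-up dominated by $\cO_E$. Each $A_i$ is regular.

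Consider a fraction $a/b\in\cO_E$ with $a,b$ in the image of $A_i$. If $b$ is not a unit, then in $A_{i+1}$ we can divide $a$ and $b$ by a generator of $\fm_iA_{i+1}$, which lowers $\ord_Eb$. Since $\cO_E$ is essentially of finite type, it follows that $A_r\to\cO_E$ is surjective for some $r$.

Choose regular parameters $y,u_1,\ldots,u_c$ of $A_r$ such that the $u_l$ generate the kernel. By the elementary divisor theorem over $\cO_E$, after invertible changes of $h$ and $u$ over $A_r$ we have $h_l\equiv y^{\alpha_l}u_l\pmod{(u)^2}$. Put $c_i=\dim A_i$ and $e_i=\ord_E\fm_i$. The formula for the canonical class of a blow-up, together with adjunction, gives
\[
a(E,X)=\sum_{i<r}(c_i-1)e_i-\sum_l\alpha_l .
\]

Let $z_1,\ldots,z_{N-1}\in A_r$ lift a separating transcendence basis of $k(E)$. Then $\widehat A_r=C[[y,u]]/(p-G)$ with $G\in(y,u)$, where $C$ is the completed \'etale extension of $W(k)[z]_{(p)}$ with residue field $k(E)$, and $G=0$ if $p=0$. Map $C[[y,u]]$ to $W(L)[[\tau]]$ by
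\[
z_j\mapsto[\bar z_j]+\sum_{i\geq1}[z_{ji}]\tau^i,\quad
y\mapsto\sum_{i\geq1}[y_i]\tau^i,\quad
u_l\mapsto\sum_{i\geq M-\alpha_l}[u_{li}]\tau^i,
\]
where $z_{ji},y_i,u_{li}\in L$ are algebraically independent over $k(E)$. Dividing by the image of $p-G$ gives an arc ring $O$ and a map $A_r\to O$.

For $M\gg0$ the $h_l$ map into $\tau^MO$, and $\fm_iO=\tau^{e_i}O$. So we obtain an $M$-jet of $X$ with centre $\xi$. The digits of index $<M$ of the elements of $A_r$ have transcendence degree at least $NM-1+\sum\alpha_l$.

Finally, $A_{i+1}$ is a localization of $A_i[s_2/s_1,\ldots,s_{c_i}/s_1]$, where $s_1$ has order $e_i$ in $O$. If $L_0$ contains the digits of index $<M$ of all elements of $A_i$, then it contains the digits of index $<M-e_i$ of the $s_j/s_1$. So passing from $A_i$ to $A_{i+1}$ raises the transcendence degree by at most $(c_i-1)e_i$. Summing over $i$ proves the lemma.
\end{proof}

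The next definition describes $cA$ and $cD$ points without requiring them to be isolated. The zero form counts as a square and as a cube.

\begin{defi}
A closed point of the central fibre is \emph{mild} if its local ring is $A/(\Phi)$, where $(A,\fm)$ is regular and essentially of finite type over $R$, and either $\Phi\notin\fm^2$ or one of the following holds:
\begin{enumerate}
\item[(A)] $\Phi\in\fm^2$, and its class in $\fm^2/\fm^3$ is not a square;
\item[(D)] $\Phi\equiv y^2\pmod{\fm^3}$ with $y\notin\fm^2$, and the cubic form given by $\Phi$ in $A/(y)$ is not a cube.
\end{enumerate}
\end{defi}

A local complete intersection is mild at $x$ if some Cartier divisor through $x$ is regular or of type (A) at $x$.

\begin{lem}\label{JetMild}
If $x\in X$ is mild and $N=\dim_xX\geq2$, then $j_M(X,x)\leq NM-N+1$.
\end{lem}

\begin{proof}
For $N\geq3$, the section of $X$ by a general element of $\fm$ is mild at $x$. By \eqref{Cut} we may therefore assume $N=2$. If $x$ is regular, Lemma \ref{JetBasics}(1) gives $j_M\leq2M-2$. Otherwise let $X_1$ be the blow-up of $x$. We claim that $X_1$ is regular at the generic points of the exceptional curve and mild at its closed points.

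In case (A) this holds because the exceptional curve is a reduced conic. In case (D) let $\Gamma(y_1,y_2)$ be the cubic form. After a linear change, the point under consideration is the origin of the chart $y=y_1Y$, $y_2=y_1Y_2$. There $X_1$ has the equation
\[
Y^2+y_1G=0,\qquad G\equiv\Gamma(1,Y_2)\pmod{(Y,y_1)} .
\]
So $X_1$ is regular where $\Gamma(1,Y_2)\neq0$. At a simple root the quadratic part contains $y_1Y_2$ but not $Y_2^2$, so (A) holds. At a double root either (A) holds or the quadratic part is $(Y+\beta y_1)^2$. In the latter case the cubic form is $cy_1Y_2^2+y_1^2(\cdots)$ with $c\neq0$, so (D) holds. This proves the claim.

We now show by induction on $M$ that an $M$-jet $\gamma$ with centre $x$ has $\dim\gamma\leq2M-1$. Let $s_1,s_2,s_3$ be parameters of $A$, where $\gamma^*s_1$ has the least order $e\leq M$. If $2e\geq M$, then $\dim\gamma\leq3(M-e)\leq2M-1$.

If $2e<M$, then $\gamma$ induces an $(M-2e)$-jet $\gamma_1$ of $X_1$, because $\Phi/s_1^2$ is the equation of $X_1$. We have $\dim\gamma_1\leq2(M-2e)-1$. This follows by induction if its centre is closed, and from Lemma \ref{JetBasics}(1) otherwise. Adjoin to the digits of $\gamma_1$ the next $2e$ digits of $s_1$ and the next $e$ digits of each of $s_2/s_1$ and $s_3/s_1$. Let $L_0$ be the algebraic closure of the resulting field. Then all $\gamma^*s_i$ lie in $\tau O(L_0)$, so $\dim\gamma\leq\dim\gamma_1+4e\leq2M-1$.
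\end{proof}

\begin{prop}\label{Bounds}
Let $X$ and $E$ be as in Lemma \ref{JetDiscrepancy}, and let $c$ be the codimension in $X$ of the centre $Z$ of $E$.
\begin{enumerate}
\item If a general closed point of $Z$ is mild, then $a(E,X)\geq c-2$.
\item Let $X\subset\bP^{n-1}_R$ be a $(2,2)$-complete intersection. Suppose that for some linear section $C=X\cap\bP^3_R$, the fibre $C_0$ is a reduced curve and all closed points of $C$ are mild. Then $a(E,X)\geq c-3$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=a(E,X)$, and let $\gamma$ be the jet of Lemma \ref{JetDiscrepancy}.

(1) In an affine chart, the closure of $\gamma$ in $J_M(X,Z)$ dominates $Z$. Applying Lemma \ref{JetMild} to a general fibre gives $NM-1-a-\dim Z\leq NM-N+1$.

(2) Let $Y\subset\bA^n_R$ and $Y_C\subset\bA^4_R$ be the affine cones over $X$ and $C$. We first show that every $M$-jet of $Y_C$ has dimension at most $3M-1$.

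By Lemmas \ref{JetMild} and \ref{JetBasics}(1) we have $j_M(C,C_0)\leq2M-1$. This gives the bound for jets not centred at the origin. Suppose that the coordinates of a jet are $x=\tau^ex'$ with $1\leq e\leq M$ maximal. If $2e\geq M$, the dimension is at most $(M-1)+4(M-e)\leq3M-1$. Otherwise $(t,x')$ is an $(M-2e)$-jet of $Y_C$ not centred at the origin. There remain $2e$ digits of $t$ and $4e$ digits of $x'$. So the dimension is at most $3(M-2e)-1+6e=3M-1$.

Let $\widehat Z$ be the cone over $Z$. Multiply the coordinates of $\gamma$ by a unit with independent digits. Since $N=n-2$, we get
\[
\dim J_M(Y,\widehat Z)\geq(n-1)M-1-a .
\]
We impose $\dim Z+1$ linear equations that force the centre to be the origin. We then impose $(n-4)(M-1)$ equations that force the jet to lie in $Y_C$. By Lemma \ref{JetBasics}(3),
\[
(n-1)M-1-a-(\dim Z+1)-(n-4)(M-1)\leq3M-1 .
\]
This says that $a\geq n-5-\dim Z=c-3$.
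\end{proof}

\subsection{Calculation of singularities}

We return to a weakly semistable model $X$ over a general $R$. We choose $R'$ as in Proposition \ref{Codim2}, and arbitrarily in case (d).

\begin{prop}\label{Codim3}
The closed points of $X'$ that are not mild lie in a closed subset of codimension at least $4$.
\end{prop}

\begin{proof}
Let $x$ be a singular closed point of $X'$.

\textbf{Case 1}: $x\in V$. Suppose that $r_1,r_2$ do not both vanish at $x$. We may assume $r_1(x)=0$ and $r_2(x)\neq0$. Then $\{g=0\}$ is regular at $x$, and on it $t$ has order at least $2$. The quadratic part of $f$ on it is therefore $\bar f$. This is not a square, because $\bX$ is reduced. So $x$ is mild.

The set $\{r_1=r_2=0\}\subset V$ has codimension at least $5$ in $\bP^{n-1}_k$, hence at least $4$ in $X'$. Indeed, if $V$ has codimension $3$ this is Lemma \ref{Vertex}, and if $V$ has codimension $4$ it holds because (W6) is excluded.

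\textbf{Case 2}: $x\notin V$. In cases (c) and (d), $\bX$ is smooth or has two transversal branches at $x$, so $x$ is mild. Assume (a) or (b). We may suppose that $\{\bar g=0\}$ is smooth at $x$. Splitting off a hyperbolic plane over $R'$, we arrange that $x=[0:\cdots:0:1]$ and
\[
g=x_1x_n+q(x'),\qquad x'=(x_2,\ldots,x_{n-1}).
\]
Since $x$ is singular, after subtracting a multiple of $g$ we have
\[
f=h(x')+x_1\ell(x_1,x')+t\lambda(x')x_n+ct^2x_n^2,
\]
with $h$ quadratic and $\ell,\lambda$ linear. Put $x_n=1$ and eliminate $x_1=-q$. In the parameters $t,x'$, the quadratic part of $f$ is $\bar h+t\bar\lambda+\bar ct^2$. If this is not a square, then (A) holds. So we assume that it is a square.

\textbf{Case 2-A}: $\bar h\neq0$. After a linear change of $x'$, the square is that of $y=x_2+\beta t$. Thus
\[
f=y^2+x_1\ell+t\varphi,\qquad\varphi\in(t,x')^2 .
\]
Let $q_0,\ell_0,\varphi_0$ be the forms in $w=(x_3,\ldots,x_{n-1})$ obtained by setting $t=x_1=x_2=0$. We have $q_0\neq0$, since $\bX$ has no linear component. So the reduced scheme $Z$ underlying $\{t=x_1=x_2=q_0=0\}$ has codimension $2$ in $X'$. The cubic form in (D) is
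\[
\Gamma=-q_0\ell_0+t\Gamma_1(w)+t^2(\cdots),\qquad\Gamma_1\equiv\varphi_0\pmod{(q_0,\ell_0)} .
\]

Suppose that $\Gamma=(a(w)+bt)^3$. Then $a^3=-q_0\ell_0$, so $a$ and $\ell_0$ vanish on $Z$. From $\Gamma_1=3a^2b$ we see that $\varphi_0$ vanishes on $Z$ too. Now $y,x_1,\ell,t,\varphi$ all lie in the ideal of $Z$, so $f$ lies in its square. This contradicts Proposition \ref{Codim2}. Hence (D) holds.

\textbf{Case 2-B}: $\bar h=0$. Then $\bar\lambda=0$ and $\bar f=x_1\bar\ell$, so we are in case (b) with $\bar f=uu'$. We show that such points lie in codimension at least $4$.

On $\Pi=\{u=u'=0\}$ consider the pencil spanned by $\bar g|_\Pi$ and the residual form of $f$. This pencil is independent of the choices and is defined over $k$. Its generators are coprime, since $X'$ would be singular along a common factor. So their common singular locus $V_1$ is a linear space over $k$ of codimension at least $2$ in $\Pi$, that is, at least $3$ in $X'$.

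The equations above show that $x\in V_1$, and that $x$ is a singular point of the component $\{x_1=\bar q=0\}$. So $x$ lies in $V_1\cap(\operatorname{Sing}Q\cup\operatorname{Sing}Q')$. If this set were all of $V_1$, then by conjugation both $Q$ and $Q'$ would be singular along $V_1$. At $x$ the differential of $\bar g$ would then be a multiple of both $du$ and $du'$, hence zero. This is false, so the set has codimension at least $4$.
\end{proof}

\begin{thm}\label{Terminal}
A weakly semistable model is canonical, and it is terminal if and only if it is not of type II. If it is of neither type, it is standard.
\end{thm}

\begin{proof}
Let $C$ be the intersection of $X'$ with a lift of a general $\bP^3_{\bar k}$. Its central fibre is reduced. It is smooth except where it meets a singular divisor $Z$ of $\bX$, and it meets $Z$ transversally at general points of $Z$.

In cases (a)--(c), $X'$ is regular at such a point. The $n-4$ linear equations of $C$ restrict to regular parameters on $Z$, so $C$ is regular there. In case (d), $C$ is mild there by the argument of Case 1 above. So Proposition \ref{Bounds}(2) applies to $X'$.

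Let $E$ be an exceptional divisor over $X'$ with centre in the singular locus, of codimension $c$. If $c\geq4$, then $a(E,X')\geq1$ by Proposition \ref{Bounds}(2). If $c\leq3$, then $a(E,X')\geq c-2$ by Propositions \ref{Codim3} and \ref{Bounds}(1). By Proposition \ref{Codim2}, $c=2$ occurs only for type II. We conclude by Lemma \ref{Descent}, Lemma \ref{Vertex}(2) and Proposition \ref{Fibre}.
\end{proof}

\section{Models of types I and II}

For a semistable model, \eqref{Stab} with $\rho=(1,1,1,1,0,\ldots,0)$ shows that type I forces $n\leq8$. With $\rho=(1,1,1,0,\ldots,0)$ it shows that type II forces $n\leq6$.

\subsection{Type I}

\begin{prop}\label{TypeIHigh}
If $X$ is semistable of type I and $n\geq6$, then $X_K$ has a standard model.
\end{prop}

\begin{proof}
Let $V=\{x_1=\cdots=x_4=0\}$ and $z=(x_5,\ldots,x_n)$. The forms $r_1(z),r_2(z)$ are coprime. Indeed, by \eqref{Stab} a linear dependence would give $3\leq16/n$, and a common linear factor would give $4\leq20/n$.

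Consider the quadrilateral $\{\bar f=\bar g=0\}\subset\bP^3_k$. One of its sides is defined over a quadratic extension $k'$. Choose a $k'$-point of this side that is not a node, and let $U$ be the line over $k$ joining it to its conjugate. Since $U$ is not a side, we may assume that $\bar f|_U=0$ and that $\bar g|_U$ is an irreducible binary form $N$.

The line $U$ meets two opposite sides away from the nodes, so it is not coplanar with two adjacent sides. Hence $\bar f$ has rank $4$. We may therefore choose coordinates with $U=\{x_3=x_4=0\}$ and $\bar f=x_1x_3+x_2x_4$. Define $X^*$ by
\[
f^*=t^{-1}f(x_1,x_2,tx_3,tx_4,z),\qquad g^*=g(x_1,x_2,tx_3,tx_4,z).
\]
After adding linear forms in $x_1,x_2,z$ to $x_3$ and $x_4$, we have
\[
\bar f^*=x_1x_3+x_2x_4+r_1(z),\qquad\bar g^*=N(x_1,x_2),\qquad g^*\equiv tr_2(z)\pmod{I_2^2}.
\]

The geometric central fibre consists of two conjugate quadrics of rank at least $3$. So $X_0^*$ is integral, which excludes (W1) and (W2). Its singular divisors lie in $\{x_1=x_2=r_1=0\}$. Along each of them $dg^*=r_2\,dt\neq0$, while $df^*$ involves $x_3\,dx_1$. So $X^*$ is regular in codimension $2$, which excludes (W3)--(W5). Finally $\bar f^*$ needs at least five variables, which excludes (W6). Thus $X^*$ is weakly semistable and falls under case (b). It is standard by Theorem \ref{Terminal}.
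\end{proof}

\begin{prop}\label{TypeILow}
If $X$ is weakly semistable of type I and $n=5$, then $X_K$ has no standard model.
\end{prop}

\begin{proof}
Suppose $X^*$ is standard. By the elementary divisor theorem we can choose coordinates and bases so that $X^*$ is defined by $t^{-\alpha}f(t^\rho x)$ and $t^{-\beta}g(t^\rho x)$. Here $w_1\geq\cdots\geq w_5=0$ and $\alpha=\val_\rho f\geq\beta=\val_\rho g$. Since $X$ is not standard, $w_1>0$.

We claim that $\alpha\leq w_2+w_3$. Suppose not. If $w_2=w_3$, then $f\in I_1$, which is (W1). If $w_2>w_3$, then $f\in(x_1)+(t,x_2)^2$. So $\bar f=x_1\ell+cx_2^2$, and $c\neq0$ because (W1) is excluded. No member has rank $3$, so $\ell\in\langle x_1,x_2\rangle$. Then $f\in I_2^2$, which is (W3).

We also claim that $\beta\leq w_4$. Suppose not. If $w_4=0$, then $X_0$ contains the line $x_1=x_2=x_3=0$, contrary to Lemma \ref{Vertex}(1). If $w_4>0$, then the coefficients of $x_5^2$ in $f$ and $g$ are divisible by $t^2$. The $k$-point $[0:0:0:0:1]$ of $X_0$ must be the vertex, and we get (W6).

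The formulas $x_i^*=t^{w_1-w_i}x_i$ define a birational morphism from the chart $x_1=1$ of $X$ to the same chart of $X^*$. It pulls the generator $dx_2^*\cdots dx_5^*/(df^*dg^*)$ of the canonical sheaf back to
\[
t^{\alpha+\beta-w_2-w_3-w_4}\,dx_2\cdots dx_5/(df\,dg).
\]
So a component $E$ of $X_0$ has $a(E,X^*)\leq0$. It maps into $X_0^*\cap\{x_5^*=0\}$, so it is exceptional over $X^*$. This contradicts the terminality of $X^*$.
\end{proof}

\subsection{Type II}

Let $X$ be semistable of type II. With $x=(x_1,x_2,x_3)$ and $z=(x_4,\ldots,x_n)$, its equations are
\begin{equation}\label{FormII}
q_i(x)+tb_i(x,z)+tr_i(z)=0\qquad(i=1,2),
\end{equation}
where the $b_i$ are bilinear and the $r_i$ now denote lifts of the residual forms. They have the following property.
\begin{itemize}
\item[($\dagger$)] The scheme $\{\bar q_1=\bar q_2=0\}\subset\bP^2_k$ is a closed point of degree $4$. The scheme $\{\bar r_1=\bar r_2=0\}\subset\bP^{n-4}_k$ is empty if $n=5$, and is a closed point of degree $4$ if $n=6$.
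\end{itemize}
For $n=5$ this is Lemma \ref{Vertex}. For $n=6$ the weight system $(1,1,1,0,0,0)$ gives equality in \eqref{Stab}. It therefore produces a semistable model with reduction $(\bar r_1,\bar r_2)$, which is of type II by Proposition \ref{Fibre}.

\begin{prop}\label{TypeII}
If $X_K$ has equations \eqref{FormII} satisfying $(\dagger)$, then it has no standard model.
\end{prop}

\begin{proof}
Suppose $X^*$ is standard, and let $v$ be the valuation of $X_0^*$, so that $v(t)=1$. We regard linear forms as rational functions by dividing them by a coordinate of $X^*$. The fibre $X_0^*$ lies in no hyperplane. Hence linear forms with $v\geq0$ and $k$-linearly independent residues are part of a coordinate system for $X^*$.

Put $\mu=\min v(x_i)$ and $\nu=\min v(z_j)$. If $\mu\leq\nu$, the residues of $t^{-\mu}x$ are a nontrivial common zero of $\bar q_1,\bar q_2$. If $\mu>\nu$, the residues of $t^{-\nu}z$ are a nontrivial common zero of $\bar r_1,\bar r_2$, and then $n=6$.

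An intersection of two conics lies on no line. So in both cases the three residues are independent over $k$. It follows that $X_0^*$ is contained in a cone over a point of degree $4$ in $\bP^2_k$, and hence equals this cone. Along its vertex the differentials of both equations of $X^*$ are multiples of $dt$. So $X^*$ is singular in codimension $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm2}]
Combine Theorem \ref{Terminal}, the bounds on $n$ at the start of this section, and Propositions \ref{TypeIHigh}, \ref{TypeILow} and \ref{TypeII}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We work over a DVR by Remark \ref{Local}. Type I requires an extension of $k$ of degree $2$, and type II one of degree $4$. So Theorem \ref{MainThm2} gives (1) and the ``if'' parts of (2) and (3).

For the converses we prescribe equations modulo $t^2$. Such a congruence class is Zariski dense, so it contains a pair with smooth generic fibre.

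Suppose $k(\theta)$ has degree $4$ over $k$; every quartic extension has this form by $(*)$. The point $[1:\theta:\theta^2]$ is cut out by two conics $\bar q_1,\bar q_2$. In \eqref{FormII} take $(r_1,r_2)=(x_4^2,x_5^2)$ for $n=5$, and $r_i=q_i$ for $n=6$. Then Proposition \ref{TypeII} applies.

Suppose $k$ has a quadratic extension, and let $N$ lift its norm form. Take
\[
f\equiv N(x_1,x_2)+tx_5^2,\qquad g\equiv N(x_3,x_4)+tx_5^2\pmod{t^2}.
\]
This model is of type I. Every member is irreducible over $k$, and $X_0$ contains no line over $k$. This excludes (W1), (W2), (W4) and (W5). The terms $tx_5^2$ exclude (W3) and (W6). So Proposition \ref{TypeILow} applies. The surface \eqref{ExampleQ} is an instance.

For (4), suppose that a semistable model of type I or II has a section over the completion of $R$. By Lemma \ref{Vertex} it passes through a point of $V$, say $[0:\cdots:0:1]$. Then $f,g\in I_{n-1}^2$. This contradicts \eqref{Stab} for $\rho=(1,\ldots,1,0)$.
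\end{proof}

\subsection{Terminal models of index two}

\begin{proof}[Proof of Theorem \ref{IndexTwo}]
By Theorem \ref{MainThm2} it remains to treat a semistable $X$ of type I with $n=5$, or of type II. In each case we construct a terminal model $X^+$ as the $\Proj$ of a ring generated in degrees $1$ and $2$. Its reduced central fibre $T$ will be irreducible of multiplicity at most $2$, and $\cO(1)$ will be invertible outside a finite set. Then $K_{X^+}$ differs from $\cO(4-n)$ by a multiple of $T$, and $2T\sim0$. So $-2K_{X^+}=\cO(2n-8)$ is an ample line bundle.

\textbf{Type I}. Let $A=R[x]/(f,g)$, and let $\mathfrak p$ be the prime of one component of $X_0$. Put $A^+=A[1/t]\cap A_{\mathfrak p}$ and $X^+=\Proj A^+$.

We compute over the strict henselization of $R$. There we can write $f=x_1x_2-tF$ and $g=x_3x_4-tG$, with chosen component $\{x_1=x_4=0\}\cup\{x_2=x_3=0\}$. Put $y=x_1x_3/t$ and $y'=x_2x_4/t$. These satisfy the $2\times2$ minors of
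\[
\begin{pmatrix}t&x_3&x_2\\x_1&y&F\\x_4&G&y'\end{pmatrix},
\]
a format familiar from unprojection \cite{Pa}. Let $Y^+\subset\bA^7$ be defined by these minors. Its generic fibre is that of $\Spec A$.

In its central fibre we have $x_1=x_4=0$ or $x_2=x_3=0$. Where $x_1x_4\neq0$ or $x_2x_3\neq0$, the map $Y^+\to\Spec A$ is an isomorphism. The rest of the central fibre has dimension at most $2$. Indeed, if $x_1$ is the only nonzero coordinate among $x_1,\ldots,x_4$, then $y'=\bar G=0$, and $\bar G|_{Z_1}\neq0$ by Step 3 of Proposition \ref{Codim2}. The other three coordinates are treated in the same way. If all four vanish, then $yy'=\bar F\bar G$.

So $Y^+$ has the expected codimension $4$, and it is Cohen--Macaulay by \cite{HE}. It is therefore flat, and its central fibre is reduced and birational to the cone over the chosen component. Hence $Y^+$ is normal, its ring is the base change of $A^+$, and $X^+_0$ is integral.

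Outside the locus $x_1=\cdots=x_5=0$, the map $X^+\to X$ is a morphism that contracts no divisor. Since $X$ is terminal, so is $X^+$ there. This locus consists of the two coordinate points of $y$ and $y'$. Setting $y=1$, the equations become
\[
t=x_1x_3,\quad x_2=x_3F,\quad x_4=x_1G,\quad y'=FG .
\]
They define a scheme that is regular at the origin, with odd parameters $x_1,x_3,x_5$. So this point of $X^+$ is of type $\frac12(1^3)$, and by symmetry so is the other.

\textbf{Type II}. Let $\tau^2=t$ and substitute $x=\tau x'$ in \eqref{FormII}. This gives the flat algebra
\[
R[\tau][x',z]\big/\big(q_i(x')+\tau b_i(x',z)+r_i(z)\big)_{i=1,2} .
\]
Declare $\tau$ and $x'$ to be odd and $z$ to be even. Let $X^+$ be the $\Proj$ of the even part. It is a model of $X_K$.

By $(\dagger)$, the central fibre has finitely many points with $z=0$ or $x'=0$. At a point with $z=0$ and, say, $x_1'\neq0$, the conics $\bar q_i$ meet transversally. So the odd elements $\tau$ and $z_j/x_1'$ are regular parameters on the double cover, and the point is of type $\frac12(1^{n-2})$. Points with $x'=0$ occur only for $n=6$, and they are treated in the same way using $\bar r_1,\bar r_2$.

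At any other point we may assume $x_1'\neq0$ and set one coordinate $z_j$ equal to $1$. In the even coordinates $\xi=x'/x_1'$, $\theta=(x_1')^{-2}$, $s=\tau x_1'$ and $z$, the model is the complete intersection
\[
t=s^2\theta,\qquad q_i(\xi)+\theta\big(sb_i(\xi,z)+r_i(z)\big)=0\quad(i=1,2),
\]
with $\theta$ invertible. Its central fibre is $2T$, where $T=\{s=0\}$.

At points with $\bar r_1(z)=\bar r_2(z)=0$, which form a nowhere dense set, $T$ is smooth because the conics $\bar q_i$ meet transversally. Elsewhere we eliminate $\theta$ and identify $T$ with an open subset of the conic bundle
\[
\bar r_2(z)\bar q_1(\xi)=\bar r_1(z)\bar q_2(\xi).
\]
Its geometric fibres over $z$ are reduced, and its general fibre is smooth. Hence $T$ is geometrically integral and smooth in codimension $1$, and its geometric singular points are of type (A). After base change to $R'$, this part of $X^+$ is therefore regular in codimension $2$ and mild at all closed points of the central fibre. It is terminal by Proposition \ref{Bounds}(1) and Lemma \ref{Descent}.
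\end{proof}

\end{document}
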